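\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\db}{\mathfrak{D}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title[Relative Oscillation Theory by Gluing]{A Short Proof of the Relative Oscillation Theorem for Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Stadler and Teschl compares the numbers of eigenvalues of two
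one-dimensional Dirac operators in a gap of the essential spectrum by counting weighted
sign flips of Wronskians. We prove it by gluing the two operators at a movable point.
Beyond basic Weyl theory, the only estimate needed is one Neumann series.
Regular and singular operators are treated together, and neither convergence of
spectral projections nor any earlier oscillation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

On an interval $I=(a,b)$, $-\infty\le a<b\le\infty$, consider two Dirac expressions
\begin{equation}
\tau_j=\frac{1}{\I}\sig_2\frac{d}{dx}+\phi_j(x),\qquad
\frac{1}{\I}\sig_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad j=0,1,
\end{equation}
where $\phi_j$ is a real symmetric $2\times2$ matrix with entries in $L^1_{loc}(I)$.
Put $\Delta\phi=\phi_1-\phi_0$. An endpoint is \emph{regular} if it is finite and both
potentials are integrable near it, and \emph{singular} otherwise. We write $\hat I$ for
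$I$ together with its regular endpoints.

Let $H_j$ be a self-adjoint realization of $\tau_j$ in $L^2(I,\C^2)$ with separated
boundary conditions, and let $P_\Omega(H_j)$ be its spectral projections. A locally
absolutely continuous $f$ \emph{lies in $\db(H_j)$ near $b$} if $f$ and $\tau_jf$ are
square integrable near $b$ and $f$ satisfies the boundary condition at $b$, if there is
one. A nontrivial real solution of $\tau_ju=\lam u$ with this property is a
\emph{Weyl solution} $u_{j,+}(\lam)$. The endpoint $a$ gives $u_{j,-}(\lam)$ in the same way.

A continuous, nowhere vanishing, $\R^2$-valued function can be written as
$f=|f|(\sin\theta_f,\cos\theta_f)$ with a continuous Pr\"ufer angle $\theta_f$.
The Wronskian of two such functions is
\begin{equation}\label{eq:wr}
W(f,g)=f_1g_2-f_2g_1=|f|\,|g|\sin(\theta_f-\theta_g).
\end{equation}
Given nontrivial real solutions of $\tau_ju_j=\lam u_j$, the weighted number of sign flips
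of their Wronskian between two points $c<d$ of $\hat I$ is
\begin{equation}\label{eq:flips}
\#_{(c,d)}(u_0,u_1)=\ceil{\Delta_{1,0}(d)/\pi}-\floor{\Delta_{1,0}(c)/\pi}-1,
\qquad \Delta_{1,0}=\theta_{u_1}-\theta_{u_0}.
\end{equation}
We obtain $\#(u_0,u_1)$ by letting $c\downarrow a$, $d\uparrow b$ at singular endpoints
and setting $c=a$, $d=b$ at regular ones. If \eqref{eq:flips} stays bounded as
$c\downarrow a$, $d\uparrow b$ for all such solutions, then $\tau_1-\lam$ is called
\emph{relatively nonoscillatory} with respect to $\tau_0-\lam$.

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item[(i)] $\Delta\phi\le0$ near each singular endpoint.
\item[(ii)] $\Delta\phi(x)\to0$ as $x$ tends to a singular endpoint.
\item[(iii)] $H_0$ and $H_1$ have the same boundary conditions.
\end{enumerate}
\end{hypothesis}

At a regular endpoint, (iii) means that both operators require the value of $f$ to lie on
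the same line. Near a singular endpoint $\Delta\phi$ is bounded, so the two maximal domains
agree there, and (iii) means that $\db(H_0)$ and $\db(H_1)$ agree there too.
For the same reason these boundary conditions define a self-adjoint realization $H_\eps$ of
$\tau_0+\eps\Delta\phi$ for every $\eps\in[0,1]$.

Dirac operators are unbounded from below. Hence, for $\lam_0<\inf\sig_{ess}(H_0)$, the difference
\begin{equation}\label{eq:formal}
\dim\Ran P_{(-\infty,\lam_0)}(H_1)-\dim\Ran P_{(-\infty,\lam_0]}(H_0)
\end{equation}
has the form $\infty-\infty$, and the low eigenvalues have to be cancelled in pairs along
the path $H_\eps$. Call a continuous function $\mu:[0,1]\to(-\infty,\lam_0)$ a \emph{cut}
if $\mu(\eps)\notin\sig(H_\eps)$ for all $\eps$. No eigenvalue crosses a cut, so we discard
everything below it and read \eqref{eq:formal} as
\begin{equation}\label{eq:cut}
\dim\Ran P_{(\mu(1),\lam_0)}(H_1)-\dim\Ran P_{(\mu(0),\lam_0]}(H_0).
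\end{equation}
Our purpose is to give a short proof of the following result.

\begin{theorem}[Stadler and Teschl {\cite[Thm.~1.1]{st}}]\label{thm:main}
Assume Hypothesis~\ref{hyp}.

If $\lam_0<\inf\sig_{ess}(H_0)$, then cuts exist, and for each of them
\begin{equation}\label{eq:main0}
\dim\Ran P_{(-\infty,\lam_0)}(H_1)-\dim\Ran P_{(-\infty,\lam_0]}(H_0)
=\#(u_{0,\pm}(\lam_0),u_{1,\mp}(\lam_0))
\end{equation}
in the sense of \eqref{eq:cut}.

If $\lam_0\le\lam_1$ and $[\lam_0,\lam_1]\cap\sig_{ess}(H_0)=\emptyset$, then $\tau_1-\lam_0$ is
relatively nonoscillatory with respect to $\tau_0-\lam_0$, and
\begin{equation}\label{eq:main1}
\begin{split}
&\dim\Ran P_{[\lam_0,\lam_1)}(H_1)-\dim\Ran P_{(\lam_0,\lam_1]}(H_0)\\
&\qquad=\#(u_{0,\pm}(\lam_1),u_{1,\mp}(\lam_1))-\#(u_{0,\pm}(\lam_0),u_{1,\mp}(\lam_0)).
\end{split}
\end{equation}
All limits implicit in the right-hand sides exist.
\end{theorem}

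The proof is completed at the end of Section~\ref{sec:rot}.

\begin{remark}\label{rem:reading}
The hypotheses are those of \cite{st}, but the statement printed there needs three
adjustments. First, the arguments of $\#$ must be in the order $u_0,u_1$, as in
\cite[Thms.~1.4 and 3.3]{st}. They are interchanged in \cite[Thm.~1.1]{st}. Second, at a
regular endpoint \eqref{eq:flips} must be evaluated at the endpoint itself, as in
\cite[Thm.~3.3]{st}. Third, \eqref{eq:formal} must be given a meaning.
An example in Section~\ref{sec:reg} shows that all three are necessary.
\end{remark}

For Sturm--Liouville operators the theorem is due to Kr\"uger and Teschl \cite{kt}. It grew
out of the renormalized oscillation theory of Gesztesy, Simon, and Teschl \cite{gst}, whose
Dirac version is \cite{toscd}. The proof in \cite{st} (see also \cite{stadler}) follows
\cite{kt}. The regular case is settled first, by following analytic eigenvalue branches.
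Singular operators are then approximated by regular ones, using a refinement of a method of
Stolz and Weidmann \cite{sw} which makes the spectral projections converge in trace norm.
Nonoscillation is deduced separately from \cite{toscd}, a comparison theorem, and a
triangle inequality for Wronskians.

The present proof needs none of these steps. The angle between the two Weyl solutions of
one operator counts its eigenvalues. The angle between $u_{1,-}$ and $u_{0,+}$ at a point
$s$ is exactly this angle for the operator which equals $H_1$ to the left of $s$ and $H_0$
to the right. The potential of this glued operator tends to $\phi_1$ from above as
$s\uparrow b$, and to $\phi_0$ from below as $s\downarrow a$. So the counting angle
approaches its limits from those sides on which the ceiling and the floor in
\eqref{eq:flips} are continuous, and the theorem follows.

Most ingredients have appeared before. Counting eigenvalues by the mismatch of two
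Pr\"ufer angles is the classical shooting method \cite{pryce}; compare also
\cite[Sects.~2, 3]{rs}. Solutions are glued at zeros of their Wronskian in \cite{gst}.
Truncation of a potential at a moving point underlies the variable phase method
\cite{cal}. Closest to our argument, Kr\"uger and Teschl use this truncation, together with the
constancy of the Wronskian beyond the truncation point, for their theorem on the spectral
shift function (\cite[Sect.~7]{kt}, \cite[Sect.~6]{kt2}). That argument builds on the regular
case, assumes trace class resolvent differences, and requires $\lam$ to lie in both
resolvent sets. For a single operator, homotopy arguments with Weyl solutions were given
by Howard and Sukhtayev \cite{hs}. What we add is the observation that the elementary
Lemma~\ref{lem:key} controls the whole glued family, even at eigenvalues, so that nothing
else is required.

\section{Pr\"ufer angles of Weyl solutions}
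\label{sec:weyl}

Let $H$ be a self-adjoint Dirac operator with expression $\tau$ and separated boundary
conditions. We denote the scalar products of $\C^2$ and $L^2$ by $\spr{\cdot}{\cdot}$ and
$(\cdot,\cdot)$, respectively. Besides the fact that $H$ is not bounded from below, we use the following
standard results (see \cite{wdl} and \cite[Sect.~1]{toscd}).

\begin{enumerate}
\item[(W1)] For real locally absolutely continuous $f,g$ one has
$W(f,g)'=\spr{\tau f}{g}-\spr{f}{\tau g}$. If both lie in $\db(H)$ near an endpoint, then
$W(f,g)$ tends to zero there.
\item[(W2)] For $\lam\in\R\setminus\sig_{ess}(H)$ the Weyl solutions $u_\pm(\lam)$ exist and
are unique up to constant factors. Thus $\lam$ is an eigenvalue, necessarily simple, if and
only if they are linearly dependent.
\item[(W3)] Let $a<c\le d<b$. Restrict $H$ to $(a,c)$ and to $(d,b)$, keeping the
conditions at $a$, $b$ and imposing any self-adjoint conditions at $c$, $d$. Then
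$\sig_{ess}(H)$ is the union of the essential spectra of the two restrictions.
An operator with two regular endpoints has no essential spectrum.
\end{enumerate}

The next lemma says that a small perturbation turns a Weyl solution by a small angle, and
that a perturbation of one sign turns it in a definite direction.

\begin{lemma}\label{lem:key}
Let $\lam\in\R\setminus\sig_{ess}(H)$, $u=u_+(\lam)$, and $c\in I$. There is a $\delta>0$
such that, for every real symmetric matrix function $V$ on $(c,b)$ with $\|V\|_\infty<\delta$,
the equation $(\tau+V)v=\lam v$ has a nontrivial real solution $v$ which lies in $\db(H)$
near $b$ and satisfies
\[
\theta_v(c)=\theta_u(c)+\gamma,\qquad |\gamma|<\pi/2,\qquad
\gamma\to0\ \text{ as }\ \|V\|_\infty\to0.
\]
If $\pm V\ge0$, then $\pm\gamma\ge0$, with strict inequality if $V$ is a nonzero scalar constant.

The same holds for $u_-(\lam)$ on $(a,c)$, with the opposite sign of $\gamma$.
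\end{lemma}

\begin{proof}
Normalize $|u(c)|=1$, and let $A$ be the restriction of $H$ to $(c,b)$ with the boundary
condition $\spr{u(c)}{f(c)}=0$. Since $u$ violates this condition, $\lam$ is not an
eigenvalue of $A$. By (W3), $R=(A-\lam)^{-1}$ is therefore bounded. It preserves real
functions. Put $\delta=\|R\|^{-1}$ and
\[
v=(1+RV)^{-1}u\in L^2((c,b),\C^2).
\]
Then $u-v=RVv\in\db(A)$. Hence $(\tau-\lam)v=-Vv$, the function $v$ lies in $\db(H)$ near $b$,
and $\spr{u(c)}{v(c)}=1$. By the last equality we can choose $\theta_v$ such that
$|\gamma|<\pi/2$, and then $|v(c)|\cos\gamma=1$. Now \eqref{eq:wr} and integration of
$W(v,u)'=-\spr{Vv}{u}$ over $(c,b)$ give
\begin{equation}\label{eq:tan}
\tan\gamma=W(v,u)(c)=(Vv,u)=(Vv,v)+(Vv,RVv).
\end{equation}
With $\kappa=\|V\|_\infty/\delta<1$ we have $\|v\|\le\|u\|/(1-\kappa)$, so $\gamma\to0$ as
$\|V\|_\infty\to0$. If $\pm V\ge0$, then $V^2\le\pm\|V\|_\infty V$, and consequently
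\[
|(Vv,RVv)|\le\|R\|\,\|Vv\|^2\le\kappa\,|(Vv,v)|.
\]
Thus $\gamma$ has the same sign as $(Vv,v)$. For $u_-$ one integrates over $(a,c)$ and finds
$\tan\gamma=-(Vv,u)$ instead.
\end{proof}

\section{Relative oscillation theory}
\label{sec:rot}

Assume Hypothesis~\ref{hyp}. We regard $[a,b]$ as a compact interval of the extended real
line. For $\eps\in[0,1]$ and $s\in[a,b]$, let $H_{\eps,s}$ be the realization of
\[
\tau_0+\eps\chi_{(a,s)}\Delta\phi
\]
with the common boundary conditions. The glued operators $H_{1,s}$ lead from $H_{1,a}=H_0$
to $H_{1,b}=H_1$. The parameter $\eps$ is there only for \eqref{eq:main0}, which involves
$H_{\eps,b}=H_\eps$.

All these operators have the same essential spectrum. Indeed, only singular endpoints
contribute in (W3). By (ii), the restrictions of two of our operators to a sufficiently
small neighborhood of such an endpoint differ by an operator of norm at most $\eta$, for any
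given $\eta>0$. By Weyl's criterion, each of the two essential spectra then lies within
distance $\eta$ of the other. Being closed, they coincide.

Fix a connected component $G$ of $\R\setminus\sig_{ess}(H_0)$ and write
\[
p=(\eps,s,\lam)\in Q=[0,1]\times[a,b]\times G,\qquad
q_p=\eps\chi_{(a,s)}\Delta\phi-\lam.
\]
The Weyl solutions $u_\pm(p)$ of $H_{\eps,s}$ at $\lam$ solve $(\tau_0+q_p)u=0$.
By (W2), their Pr\"ufer angles are well defined modulo $\pi$.

\begin{lemma}\label{lem:cont}
The Pr\"ufer angles $\theta_\pm(p,x)$ of $u_\pm(p)$ can be chosen continuous on $Q\times\hat I$.
\end{lemma}

\begin{proof}
As $Q\times\hat I$ is a product of intervals, every continuous map from it to $\R/\pi\Z$
lifts to $\R$. So it suffices to prove continuity modulo $\pi$. We treat $\theta_+$; the
case of $\theta_-$ is symmetric. Fix $p_*=(\eps_*,s_*,\lam_*)$. On compact subintervals of
$\hat I$ the coefficient $q_p$ is continuous in $p$ with respect to the $L^1$ norm. Solutions
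depend continuously on coefficients and initial data, so we only need one point
$d\in\hat I$ for which $\theta_+(p,d)$ is continuous at $p_*$.

If $b$ is regular, take $d=b$, where the boundary condition prescribes the angle.
Otherwise choose $d\in I$ such that $\Delta\phi$ is bounded on $(d,b)$ and, in case $s_*<b$,
such that $d>s_*$. Then $q_p-q_{p_*}\to0$ uniformly on $(d,b)$ as $p\to p_*$. Indeed, for
$s_*<b$ this difference eventually equals $\lam_*-\lam$. For $s_*=b$ its norm is at most
\[
|\lam-\lam_*|+|\eps-\eps_*|\sup_{(d,b)}|\Delta\phi|+\sup_{(s,b)}|\Delta\phi|,
\]
which tends to zero by (ii). Now apply Lemma~\ref{lem:key} on $(d,b)$ with $V=q_p-q_{p_*}$.
\end{proof}

Fix such angles and a point $x_0\in I$, and define the continuous functions
\begin{equation}\label{eq:F}
F(p)=\frac{\theta_-(p,x_0)-\theta_+(p,x_0)}{\pi},\qquad F_\eps(\lam)=F(\eps,b,\lam).
\end{equation}
We will use repeatedly that a continuous function on a connected set is constant if it is
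constant modulo $\pi$. For instance, $H_{\eps,s}=H_0$ on the connected set where $\eps=0$ or
$s=a$. Hence
\begin{equation}\label{eq:ends}
F(1,a,\lam)=F_0(\lam),\qquad F(1,b,\lam)=F_1(\lam).
\end{equation}

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item[(a)] $F(\eps,s,\lam)\in\Z$ if and only if $\lam$ is an eigenvalue of $H_{\eps,s}$.
Moreover, $\floor{F}$ and $\ceil{F}$ do not change if $x_0$ is replaced by any other point of $\hat I$.
\item[(b)] Let $p\to p_*$ in such a way that $q_p-q_{p_*}\to0$ uniformly on $I$ and
$\pm(q_p-q_{p_*})\ge0$. Then eventually $\pm(F(p)-F(p_*))\le0$.
\item[(c)] $F$ is strictly increasing in $\lam$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Wronskian of $u_-(p)$ and $u_+(p)$ is constant. By \eqref{eq:wr} and (W2), the
continuous function $x\mapsto(\theta_-(p,x)-\theta_+(p,x))/\pi$ is therefore a constant
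integer if $\lam$ is an eigenvalue, and is never an integer otherwise.

(b) By continuity, the two differences $\theta_\pm(p,x_0)-\theta_\pm(p_*,x_0)$ eventually lie
in $(-\pi/2,\pi/2)$. They are then the angles $\gamma$ of Lemma~\ref{lem:key} for $c=x_0$
and $V=q_p-q_{p_*}$. Thus $V\ge0$ can only raise $\theta_+$ and lower $\theta_-$, and $V\le0$
has the opposite effect.

(c) If only $\lam$ varies, then $V=\lam_*-\lam$ is a scalar constant and the inequality in (b) is
strict. So $F$ is strictly increasing at each point of the interval $G$, and hence on $G$.
\end{proof}

By (a) and (c), $F_\eps$ maps the eigenvalues of $H_\eps$ in an interval $J\subseteq G$
bijectively onto the integers in the interval $F_\eps(J)$. Since the eigenvalues are simple,
\begin{equation}\label{eq:count}
\dim\Ran P_J(H_\eps)=\operatorname{card}\big(\Z\cap F_\eps(J)\big).
\end{equation}
The same functions also count the sign flips.

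\begin{lemma}\label{lem:glue}
For every $\lam\in G$, $\tau_1-\lam$ is relatively nonoscillatory with respect to
$\tau_0-\lam$, and
\begin{equation}\label{eq:glue}
\#(u_{0,+}(\lam),u_{1,-}(\lam))=\ceil{F_1(\lam)}-\floor{F_0(\lam)}-1.
\end{equation}
\end{lemma}

\begin{proof}
Write $p_s=(1,s,\lam)$. For the two solutions in \eqref{eq:glue} we can take
$\Delta_{1,0}(x)=\theta_-(p_b,x)-\theta_+(p_a,x)$. Let $s\in\hat I$. The operators $H_{1,t}$
with $t\in[s,b]$ agree to the left of $s$, so $\theta_-(p_t,s)$ is constant modulo $\pi$, and
hence constant, for these $t$. Likewise $\theta_+(p_t,s)$ is constant for $t\in[a,s]$.
Therefore
\[
\Delta_{1,0}(s)=\theta_-(p_s,s)-\theta_+(p_s,s).
\]
By Lemma~\ref{lem:F}(a), $\Delta_{1,0}(s)/\pi$ has the same floor and the same ceiling as
$F(p_s)$. In particular,
\begin{equation}\label{eq:cd}
\#_{(c,d)}(u_{0,+}(\lam),u_{1,-}(\lam))=\ceil{F(p_d)}-\floor{F(p_c)}-1.
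\end{equation}

At a regular endpoint we just put $c=a$ or $d=b$ and use \eqref{eq:ends}. If $b$ is singular
and $d\uparrow b$, then by (i) and (ii)
\[
q_{p_d}-q_{p_b}=-\chi_{(d,b)}\Delta\phi
\]
is eventually nonnegative and tends to zero uniformly. So $F(p_d)\to F_1(\lam)$, and
eventually $F(p_d)\le F_1(\lam)$ by Lemma~\ref{lem:F}(b). The ceiling is continuous from
the left, whence $\ceil{F(p_d)}=\ceil{F_1(\lam)}$ for $d$ near $b$. If $a$ is singular and
$c\downarrow a$, then $q_{p_c}-q_{p_a}=\chi_{(a,c)}\Delta\phi$ is eventually nonpositive and
tends to zero uniformly. So $F(p_c)\to F_0(\lam)$, and eventually $F(p_c)\ge F_0(\lam)$. The
floor is continuous from the right, whence $\floor{F(p_c)}=\floor{F_0(\lam)}$ for $c$ near
$a$. This proves \eqref{eq:glue}.

Finally, $s\mapsto F(p_s)$ is continuous on the compact interval $[a,b]$, so $\Delta_{1,0}$ is
bounded. Two solutions of one equation have constant Wronskian, so the difference of their
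angles is either constant or avoids $\pi\Z$, and in both cases it is bounded. Hence
$\Delta_{1,0}$ is bounded for every choice of $u_0$ and $u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the component containing $\lam_0$, and consider the upper signs first.
Nonoscillation is part of Lemma~\ref{lem:glue}. If $[\lam_0,\lam_1]\subset G$, then
\eqref{eq:count} gives
\begin{align*}
\dim\Ran P_{[\lam_0,\lam_1)}(H_1)&=\ceil{F_1(\lam_1)}-\ceil{F_1(\lam_0)},\\
\dim\Ran P_{(\lam_0,\lam_1]}(H_0)&=\floor{F_0(\lam_1)}-\floor{F_0(\lam_0)}.
\end{align*}
Subtracting and using \eqref{eq:glue} yields \eqref{eq:main1}.

Now let $(-\infty,\lam_0]\subset G$. Each $H_\eps$ is unbounded from below, so
$F_\eps(\lam)\to-\infty$ as $\lam\to-\infty$ by \eqref{eq:count}. Choose a noninteger
$y<\min_\eps F_\eps(\lam_0)$. Since $F$ is continuous and strictly increasing in $\lam$, the
equation $F_\eps(\mu(\eps))=y$ defines a continuous function $\mu$, and this is a cut. For an
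arbitrary cut, $F_\eps(\mu(\eps))$ is continuous in $\eps$ and never an integer, so its floor is
a constant $k$. By \eqref{eq:count}, the difference \eqref{eq:cut} equals
\[
\big(\ceil{F_1(\lam_0)}-k-1\big)-\big(\floor{F_0(\lam_0)}-k\big),
\]
and \eqref{eq:glue} yields \eqref{eq:main0}.

For the lower signs, apply what has been proved to the operators on $(-b,-a)$ obtained from
the unitary reflection $f(x)\mapsto\sig_3f(-x)$, where $\sig_3=\operatorname{diag}(1,-1)$.
Their potentials are $\sig_3\phi_j(-x)\sig_3$, so Hypothesis~\ref{hyp} is preserved, as are
the spectra of all $H_\eps$. The reflection exchanges $u_+$ and $u_-$. It replaces
$\Delta_{1,0}(x)$ by $-\Delta_{1,0}(-x)$, which leaves $\#$ unchanged because
$\ceil{-y}=-\floor{y}$.
\end{proof}

\begin{remark}
The sign condition (i) entered only when we took limits in \eqref{eq:cd}, and there it matters
only if the limit of $F$ is an integer. So \eqref{eq:glue} requires (i) at $b$ only if $\lam$ is an
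eigenvalue of $H_1$, and at $a$ only if $\lam$ is an eigenvalue of $H_0$.
\end{remark}

\section{More on regular endpoints and the form of the theorem}
\label{sec:reg}

This section is not part of the proof. It justifies Remark~\ref{rem:reading}.
Take $I=(0,\pi)$, $\phi_0=0$, $\phi_1=-t$ with $t\in\R$, and the boundary conditions
$f_1(0)=f_1(\pi)=0$. Then $\sig(H_0)=\Z$ and $\sig(H_1)=\Z-t$. The solutions $u_{1,-}(\lam)$
and $u_{0,+}(\lam)$ have the angles $(\lam+t)x$ and $\lam(x-\pi)$, so that
\[
\Delta_{1,0}(x)=\lam\pi+tx,\qquad
\#(u_{0,+}(\lam),u_{1,-}(\lam))=\ceil{\lam+t}-\floor{\lam}-1.
\]
\begin{enumerate}
\item For $t=\frac12$, $\lam_0=\frac14$, $\lam_1=\frac34$, both sides of \eqref{eq:main1}
equal $1$. With the arguments of $\#$ interchanged, the right-hand side would be $-1$.
\item For $t=-\frac12$, $\lam_0=\frac14$, $\lam_1=\frac12$, both sides of \eqref{eq:main1}
equal $0$. With limits taken at the regular endpoints, the right-hand side would be $1$.
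\item The choices $t=0$ and $t=1$ give the same pair of spectra, but for $\lam_0\notin\Z$ the
right-hand side of \eqref{eq:main0} equals $0$ and $1$, respectively. So \eqref{eq:main0}
cannot hold for any interpretation of \eqref{eq:formal} which depends on the two spectra alone.
\end{enumerate}

On the other hand, the limit of \eqref{eq:flips} at a regular endpoint does agree with its
value there if $W(u_0,u_1)$ does not vanish at this endpoint, or if $\Delta\phi\le0$ near it.
In these cases Theorem~\ref{thm:main} holds with either convention. The first case is clear by
continuity. For the second, suppose that $\Delta_{1,0}(b)=0$, after subtracting a multiple of
$\pi$. With $e_j=u_j/|u_j|$ the angles satisfy $\theta_{u_j}'=\spr{e_j}{(\lam-\phi_j)e_j}$. Hence
near $b$
\[
\Delta_{1,0}'=g\,\Delta_{1,0}-\spr{e_1}{\Delta\phi\,e_1}\ge g\,\Delta_{1,0}
\]
for some function $g$ with $|g|\le2|\phi_0|$. Thus $\Delta_{1,0}(x)\exp(\int_x^bg)$ is
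nondecreasing, and $\Delta_{1,0}\le0$ just to the left of $b$. The ceiling in
\eqref{eq:flips} is therefore constant near $b$. The endpoint $a$ is handled by reflection.

\end{document}
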